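\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{{\bf A short proof of the $L^1$ convergence rates to the Barenblatt
profile for the compressible Euler equations with time-dependent damping}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
Luo and Xiao obtained $L^1$ and $L^\gamma$ rates at which finite-mass entropy
solutions of the one-dimensional Euler equations with friction
$\alpha(1+t)^{-\nu}$ approach the Barenblatt profile. We give a short,
self-contained proof of their theorem, with the same hypotheses and the same
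exponents. The mechanical energy is the only entropy used, there is no
iteration, and one argument covers all $\gamma>1$ and $0\le\nu<1$. A Gronwall
estimate shows that the solution is close to the profile at some time in each
dyadic interval. A relative energy, cut off with the help of the mass
coordinate, shows that it then stays close.

\section{Introduction}

We consider a polytropic gas on the line whose friction may weaken with time:
\begin{equation}\label{euler}
\left\{\begin{array}{l}
\rho_t+(\rho u)_x=0,\\[2pt]
(\rho u)_t+(\rho u^2+\kappa\rho^\gamma)_x=-\alpha(1+t)^{-\nu}\rho u,
\end{array}\right.
\end{equation}
\begin{equation}\label{data}
(\rho,u)(x,0)=(\rho_0,u_0)(x),\qquad \rho_0\ge0,\qquad
\int_{\mathbf R}\rho_0\,dx=M\in(0,\infty).
\end{equation}
Here $\rho$ is the density, $u$ the velocity and $m=\rho u$ the momentum. The
parameters are $\gamma>1$, $0\le\nu<1$ and
$\alpha=\kappa=(\gamma-1)^2/(4\gamma)$. Dropping the inertial terms leaves the
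porous medium equation and Darcy's law,
\begin{equation}\label{pme}
\bar\rho_t=(1+t)^\nu(\bar\rho^\gamma)_{xx},\qquad
\bar m=-(1+t)^\nu(\bar\rho^\gamma)_x .
\end{equation}
If $\bar\rho$ is the Barenblatt solution of \eqref{pme} with mass $M$, one
therefore looks for exponents $k>0$ such that
\[
\|(\rho-\bar\rho)(\cdot,t)\|_{L^1}\le C_\varepsilon(1+t)^{-k+\varepsilon}
\qquad\text{for every }\varepsilon>0 .
\]

For $\nu=0$, the diffusive approximation was justified away from vacuum by
Hsiao and Liu \cite{HL}, and Liu \cite{Liu} found particular finite-mass
solutions that approach $\bar\rho$. General bounded entropy solutions were
treated by Huang, Marcati and Pan \cite{HMP}. Huang, Pan and Wang \cite{HPW}
then reached $k=\frac1{4(\gamma+1)}$ for $1<\gamma<3$, Geng and Huang \cite{GH}
reached $k=\frac1{(\gamma+1)^2}$ for $\gamma\ge2$, and Luo and Xiao \cite{LX0}
reached $k=\frac{\gamma}{2(\gamma+1)^2}$ for $\gamma\ge2$ and for
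$1<\gamma<\frac97$.

To describe the results for decaying friction, put
\begin{equation}\label{btheta}
b=\frac{1+\nu}{\gamma+1},\qquad \theta=\min\{b,\,1-\nu\}.
\end{equation}
Geng, Huang and Wu \cite{GHW} proved that $k=\theta/4$ is admissible when
$1<\gamma<3$, and Cui, Yin and Zhu \cite{CYZ} obtained rates for
$\gamma>\frac{1+\sqrt5}2$ and small $\nu$. The best result known to us, and the
only one covering all $\gamma>1$ and $0\le\nu<1$, is that of Luo and Xiao
\cite{LX}:
\[
k=\frac{\gamma\theta}{2(\gamma+1)} .
\]
Their proof analyzes a higher-order entropy, using a hypergeometric expansion
when $\gamma>3$. With it they extend the weighted estimates and the iteration
scheme of \cite{GHW}. They insert the outcome in a relative entropy inequality
from \cite{CYZ}, and estimate its terms separately in two ranges of $\nu$.

In this paper we prove the theorem of \cite{LX} without these ingredients. We
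use only the equations, the mechanical energy inequality and elementary
inequalities; no estimate is quoted from the literature. A small change in the
argument also gives a better exponent (Remark~\ref{better}).

Section~2 states the theorem and explains the method and its sources. Section~3
contains elementary lemmas and an estimate integrated in time. Section~4 proves
a stability estimate on a fixed time interval, and Section~5 joins the two by
scaling.

\section{Preliminaries and main result}

Integrals with no domain are taken in $x$ over $\mathbf R$. We write
$\|\cdot\|=\|\cdot\|_{L^2}$ and $f_\pm=\max\{\pm f,0\}$. The letters $c,C$ stand
for positive constants that do not depend on time.

\begin{definition}
A bounded pair $(\rho,m)$ with $\rho\ge0$ is an \emph{entropy solution} if it
solves \eqref{euler}--\eqref{data} in the sense of distributions and satisfies
$\eta_t+q_x+\alpha(1+t)^{-\nu}m\eta_m\le0$ in that sense for all weak convex
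entropy pairs $(\eta,q)$.
\end{definition}

We need this inequality only for the mechanical energy,
\begin{equation}\label{pair}
\eta=\tfrac12\rho u^2+\tfrac{\kappa}{\gamma-1}\rho^\gamma,\qquad
q=(\eta+\kappa\rho^\gamma)u,\qquad m\eta_m=\rho u^2,
\end{equation}
where $u=m/\rho$ if $\rho>0$ and $u=0$ otherwise. As usual, $\rho(\cdot,t)$
refers to the representative that is weakly-$*$ continuous in $t$.

The Barenblatt solution is
\begin{equation}\label{baren}
\bar\rho=(1+t)^{-b}\bigl(A_0-B_0x^2(1+t)^{-2b}\bigr)_+^{\frac1{\gamma-1}},
\qquad B_0=\frac{(\gamma-1)b}{2\gamma},
\end{equation}
where $A_0>0$ is fixed by $\int\bar\rho=M$.

\begin{theorem}[Luo and Xiao \cite{LX}]\label{main}
Let $\gamma>1$, $0\le\nu<1$, $\rho_0\in L^1\cap L^\infty$ and $u_0\in L^\infty$.
Let $(\rho,m)$ be an entropy solution of \eqref{euler}--\eqref{data} with
$0\le\rho\le C$ and $|m|\le C\rho$. Suppose that
\[
y(x,t)=-\int_{-\infty}^x(\rho-\bar\rho)(z,t)\,dz
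\]
satisfies $y(\cdot,0)\in L^2$. Then, for all $\varepsilon>0$ and $t>0$,
\begin{align}
\|(\rho-\bar\rho)(\cdot,t)\|_{L^1}&\le C_\varepsilon(1+t)^{-k+\varepsilon},
& k&=\frac{\gamma\theta}{2(\gamma+1)},\label{L1}\\
\intertext{and, if $\gamma\ge2$,}
\|(\rho-\bar\rho)(\cdot,t)\|_{L^\gamma}^\gamma
&\le C_\varepsilon(1+t)^{-\mu+\varepsilon},
& \mu&=(\gamma-1)b+2k.\label{Lg}
\end{align}
\end{theorem}

\begin{remark}
We have $\theta=b$ exactly when $\nu\le\frac\gamma{\gamma+2}$. Hence
\[
(k,\mu)=
\begin{cases}
\Bigl(\dfrac{\gamma(1+\nu)}{2(\gamma+1)^2},\
\dfrac{(\gamma^2+\gamma-1)(1+\nu)}{(\gamma+1)^2}\Bigr),
&0\le\nu\le\dfrac\gamma{\gamma+2},\\[10pt]
\Bigl(\dfrac{\gamma(1-\nu)}{2(\gamma+1)},\
\dfrac{2\gamma-1-\nu}{\gamma+1}\Bigr),
&\dfrac\gamma{\gamma+2}\le\nu<1,
\end{cases}
\]
which is how the exponents are written in \cite[Theorem~2.2]{LX}.
\end{remark}

The proof has two steps. In the first (Lemma~\ref{average}) we test the momentum
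equation with $y$, as in \cite{HMP,HPW,GHW}. This produces the cross term
$\int my$, which in \cite{GHW} is controlled by the higher-order entropy. The
identity $\int\rho y^2=\int\bar\rho y^2$ lets the mechanical energy control it
instead. One application of Gronwall's inequality then gives a bound integrated
in time.

The second step (Theorem~\ref{stab}) turns this into a bound at each time, by
means of a relative energy. The difficulty is to choose the reference velocity
outside the support of $\bar\rho$. Extending the Barenblatt velocity by zero
creates a jump. Extending it linearly requires a finite second moment, which is
not assumed. We cut it off in a layer of width $\ell$, at the price of an error
of size $\rho^\gamma/\ell$ in the layer. We also let the cutoff depend on the
mass coordinate. This adds a favorable term of size $\rho^{\gamma+1}/(r\ell)$,
where $r$ is a small parameter, so that only densities $\rho\le Cr$ contribute
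to the error. Nothing else changes, because the mass coordinate is constant
along the flow.

Several of the tools are classical. The relative energy method is due to
Dafermos \cite{Daf} and DiPerna \cite{DiP}; see Lattanzio and Tzavaras \cite{LT}
for its use with strong friction. Lyapunov functionals made of a distance, a
cross term and the energy are used for damped Euler equations in \cite{CCT}. The
quadratic potential $V$ below and Csisz\'ar--Kullback inequalities such as the
first one in \eqref{CK} come from the theory of the porous medium equation
\cite{CT,Otto}, as does the rescaling \cite{Kam}. That a test function built
from the mass coordinate yields the term $\rho^{\gamma+1}$ is known from higher
integrability estimates; see \cite{LW}. We have not seen the cutoff of Section~4
elsewhere.

\section{Some lemmas and an a priori estimate}

\emph{From now on we write $t$ for $1+t$}, so that the initial time is $t=1$.
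After division by $\kappa$, the system reads
\begin{equation}\label{sys}
\rho_t+m_x=0,\qquad
\delta\bigl(m_t+(\rho u^2)_x\bigr)+(\rho^\gamma)_x=-t^{-\nu}m,
\end{equation}
with $\delta=1/\kappa$. Other values of $\delta$ will arise by scaling. For all
$x\in\mathbf R$ set
\[
\bar u=\frac{bx}t,\qquad
V=\frac{\gamma}{\gamma-1}\,t^{-(\gamma-1)b}\bigl(B_0x^2t^{-2b}-A_0\bigr).
\]
From \eqref{baren} and $(\gamma+1)b=1+\nu$ we get $\bar m=\bar\rho\bar u$ and
\begin{equation}\label{V}
\frac\gamma{\gamma-1}\bar\rho^{\gamma-1}=V_-,\qquad V_x=t^{-\nu}\bar u,\qquad
V_t+\bar uV_x=-(\gamma-1)\frac bt\,V .
\end{equation}
We also use the notation
\begin{gather*}
w=\rho-\bar\rho,\qquad F=\int_{-\infty}^x\rho(z,t)\,dz,\qquad
D=\partial_t+u\partial_x,\\
P=\rho^\gamma-\bar\rho^\gamma-\gamma\bar\rho^{\gamma-1}w
 =\rho^\gamma+(\gamma-1)(\bar\rho^\gamma-\rho V_-)\ge0,\\
K=\int\rho u^2,\qquad E=\frac\delta2K+\int\frac{\rho^\gamma}{\gamma-1},\qquad
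H=\int P,\qquad N=\int(\rho^\gamma-\bar\rho^\gamma)w .
\end{gather*}
Differential inequalities in $t$ are meant in the sense of distributions, and
are integrated between Lebesgue points.

\begin{lemma}\label{rules}
We have $\int\rho=M$ for all $t$. The function $F$ is Lipschitz, with $F_x=\rho$
and $F_t=-m$, so that $DF=0$ a.e. For every bounded Lipschitz function
$\varphi(x,t)$,
\begin{equation}\label{weak}
\begin{gathered}
\frac d{dt}\int\rho\varphi=\int\rho D\varphi,\qquad
\delta\frac d{dt}\int m\varphi
=\int\bigl(\delta mD\varphi+\rho^\gamma\varphi_x-t^{-\nu}m\varphi\bigr),\\
E'\le-t^{-\nu}K .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Since $|m|\le C\rho$, the integral $I=\int\rho e^{-|x|/R}$ satisfies
$|I'|\le CI/R$. Gronwall's inequality and $R\to\infty$ give $\int\rho=M$. All
densities, fluxes and sources in \eqref{sys} and \eqref{pair} are bounded by
$C\rho$, hence are bounded in $L^1(\mathbf R)$. By truncation, mollification and
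dominated convergence, we may therefore test the equations with $\varphi$ and
the energy inequality with $1$. This gives \eqref{weak}. The choice
$\varphi=\int_x^\infty\psi$ with $\psi\in C_c^\infty(\mathbf R)$ gives $F_t=-m$.
\end{proof}

The next lemma compares $H$, $N$ and the norms of $w$ at a fixed time.

\begin{lemma}\label{static}
For every $r>0$,
\begin{equation}\label{HN}
H\le\gamma\bigl(r^{\gamma-1}\|w\|_{L^1}+N/r\bigr).
\end{equation}
If $\gamma\ge2$, then $\|w\|_{L^\gamma}^\gamma\le CH$. For all $\gamma>1$,
$1\le t\le3$ and $p>2$,
\begin{equation}\label{CK}
\|w\|_{L^1}^2\le CH,\qquad \|w\|_{L^1}^p\le C_pN .
\end{equation}
The constants depend only on $\gamma,\nu,M$ and $p$.
\end{lemma}

\begin{proof}
By convexity, $P\le\gamma|\rho^{\gamma-1}-\bar\rho^{\gamma-1}|\,|w|$. The factor
$|\rho^{\gamma-1}-\bar\rho^{\gamma-1}|$ is at most $r^{\gamma-1}$ if
$\max\{\rho,\bar\rho\}\le r$, and at most $|\rho^\gamma-\bar\rho^\gamma|/r$
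otherwise. This proves \eqref{HN}. Next,
\begin{equation}\label{taylor}
P=\gamma(\gamma-1)w^2\int_0^1(1-s)\bigl((1-s)\bar\rho+s\rho\bigr)^{\gamma-2}ds .
\end{equation}
As $(1-s)\bar\rho+s\rho\ge s(1-s)|w|$, we get $P\ge c|w|^\gamma$ when
$\gamma\ge2$.

For \eqref{CK}, write $w_-=\bar\rho\omega$ with $0\le\omega\le1$. Then
$P\ge c\bar\rho^\gamma\omega^2$ by \eqref{taylor}, and
$(\rho^\gamma-\bar\rho^\gamma)w\ge\bar\rho^{\gamma+1}\omega^2
\ge\bar\rho^{\gamma+1}\omega^p$. Since $\int w=0$, H\"older's inequality gives
\[
\frac12\|w\|_{L^1}=\int\bar\rho\omega\le
\Bigl(\int\bar\rho^\beta\omega^p\Bigr)^{\frac1p}
\Bigl(\int_{\{\bar\rho>0\}}\bar\rho^{\frac{p-\beta}{p-1}}\Bigr)^{1-\frac1p}.
\]
By \eqref{baren}, the last integral is bounded for $1\le t\le3$ if
$\frac{p-\beta}{p-1}>1-\gamma$. This holds for $p=2$, $\beta=\gamma$, and for
$p>2$, $\beta=\gamma+1$.
\end{proof}

\begin{lemma}\label{average}
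Under the assumptions of Theorem~\ref{main}, for all large $\lambda$,
\[
\int_\lambda^{2\lambda}\bigl(t^\nu N+t^{\nu-b}K\bigr)\,dt
\le C\lambda^{b-\theta}\log\lambda .
\]
\end{lemma}

\begin{proof}
The function $y$ is bounded and Lipschitz, and it vanishes at $x=\pm\infty$. It
satisfies
\[
y_x=-w,\qquad y_t=m-\bar m,\qquad Dy=\bar\rho(u-\bar u).
\]
As $y_t$ is bounded in $L^2$ and $y\in L^2$ initially, $t\mapsto y(\cdot,t)$ is
Lipschitz with values in $L^2$. We have $\int wy^2=-\int y_xy^2=0$ and
$\bar\rho\le Ct^{-b}$, so
\begin{equation}\label{cross}
\Bigl|\int my\Bigr|^2\le K\int\rho y^2=K\int\bar\rho y^2\le Ct^{-b}K\|y\|^2 .
\end{equation}
Darcy's law gives $\frac12\frac d{dt}\|y\|^2=\int my+t^\nu\int\bar\rho^\gamma w$.
Add $t^\nu$ times the momentum identity in \eqref{weak}, with $\varphi=y$:
\begin{equation}\label{first}
\begin{aligned}
\frac d{dt}\Bigl(\frac12\|y\|^2+\delta t^\nu\!\int my\Bigr)+t^\nu N
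&=\delta t^\nu\!\int\bar\rho\rho u(u-\bar u)+\delta\nu t^{\nu-1}\!\int my\\
&\le C\bigl(t^{\nu-b}K+t^{\nu+b-2}+t^{\nu-2}\|y\|^2\bigr).
\end{aligned}
\end{equation}
Here we used Young's inequality, \eqref{cross}, and $|\bar u|\le Ct^{b-1}$ on the
support of $\bar\rho$.

Next, \eqref{HN} with $r=t^{-b}$ gives
$\int\rho^\gamma\le H+Ct^{-(\gamma-1)b}\le C(t^bN+t^{-(\gamma-1)b})$. By the
energy inequality and $(\gamma+1)b=1+\nu$,
\begin{equation}\label{second}
(t^{2\nu-b}E)'+t^{\nu-b}K\le2t^{2\nu-b-1}E
\le Ct^{\nu-1}\bigl(t^{\nu-b}K+t^\nu N\bigr)+Ct^{\nu+b-2}.
\end{equation}
Now let
\[
G=\frac12\|y\|^2+\delta t^\nu\int my+\Lambda t^{2\nu-b}E .
\]
Fix $\Lambda$ so large that $\Lambda-1$ exceeds the constant in \eqref{first}
and, by \eqref{cross}, $G\ge\frac14\|y\|^2$. Add $\Lambda$ times \eqref{second}
to \eqref{first}. Since $t^{\nu-1}\to0$ and $\nu-1\le-\theta$, we find for large
$t$
\[
G'+\frac12\bigl(t^\nu N+t^{\nu-b}K\bigr)\le Ct^{\nu-2}G+Ct^{b-\theta-1}.
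\]
The function $t^{\nu-2}$ is integrable at infinity and $b-\theta\ge0$, so
Gronwall's inequality finishes the proof.
\end{proof}

\section{The key stability estimate}

In this section $(\rho,m)$ is any solution of \eqref{sys} on
$\mathbf R\times[1,3]$, for some $\delta>0$, that has bounded $\rho,u$ and the
properties in Lemma~\ref{rules}. Constants depend only on $\gamma,\nu,M$. In
particular, they do not depend on $\delta$ or on the bounds for $\rho$ and $u$.

\begin{theorem}\label{stab}
There are $r_0,C>0$ with the following property. Suppose that $0<r\le r_0$, that
$\delta\le r^{\gamma+1}$, and that
\begin{equation}\label{good}
\delta K+N+\|w\|_{L^1}^2\le r^{\gamma+1}
\end{equation}
on a subset of $(1,2)$ of positive measure. Then $H(t)\le Cr^\gamma$ for a.e.\
$t\in(2,3)$.
\end{theorem}

\begin{proof}
Let $\ell=Ar^{(\gamma-1)/2}$, where $A\ge2$ will be chosen in Step~4. Take
$r_0\le1$ so small, depending on $A$, that $\ell\le1$ and $r\ell\le M/2$. The
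constants $c,C,C_1$ below do not depend on $A$.

\medskip\noindent{\bf Step 1. The functional.}
Fix a nonincreasing $\zeta\in C^1(\mathbf R)$ equal to $1$ on $(-\infty,2]$ and
to $0$ on $[3,\infty)$. Put $Y=\min\{F,\,M-F,\,r\ell\}$ and
\[
\chi=\zeta\Bigl(\frac{V+Y/r}\ell\Bigr),\qquad v=\chi\bar u,\qquad
\Psi=\int_0^V\zeta\Bigl(\frac{z+Y/r}\ell\Bigr)\,dz .
\]
Since $0\le Y/r\le\ell$, we have
\begin{equation}\label{cut}
\chi=1,\ \Psi=V\ \text{ if }V\le\ell;\qquad
\ell\le\Psi\le3\ell\ \text{ if }V\ge\ell;\qquad
\chi=0\ \text{ if }V\ge3\ell .
\end{equation}
On $\{V\le3\ell\}$ we have $|x|\le C$. Thus $|v|\le C$, and $v$ and $\Psi$ are
bounded Lipschitz functions. Define
\begin{align*}
L&=\int\Bigl(\frac\delta2\rho(u-v)^2+\frac P{\gamma-1}+\rho(\Psi+V_-)\Bigr)\\
&=E-\delta\int mv+\int\rho\Bigl(\frac\delta2v^2+\Psi\Bigr)+\int\bar\rho^\gamma .
\end{align*}
Let $M_\ell(t)=\int_{\{V>\ell\}}\rho$. This function is continuous, because $F$
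is. By \eqref{cut},
\begin{equation}\label{sandwich}
\frac H{\gamma-1}+\ell M_\ell\le L\le C(\delta K+\delta+H)+3\ell\|w\|_{L^1}.
\end{equation}

\medskip\noindent{\bf Step 2. Its derivative.}
Apply \eqref{weak} to the second expression for $L$. As $\int\bar\rho^\gamma$ is
a constant multiple of $t^{-(\gamma-1)b}$, we get
\[
L'\le\int\Bigl(-t^{-\nu}\rho u(u-v)-\delta\rho(u-v)Dv-\rho^\gamma v_x
+\rho D\Psi-(\gamma-1)\frac bt\bar\rho^\gamma\Bigr).
\]
Since $DF=0$, also $DY=0$ a.e. So \eqref{V} gives
\[
D\Psi=\chi DV=t^{-\nu}v(u-\bar u)-(\gamma-1)\frac bt\chi V,\qquad
v_x=\frac bt\chi+\bar u\chi_x .
\]
After substitution, the terms with the factor $-t^{-\nu}\rho$ add up to
\begin{equation}\label{square}
u(u-v)-v(u-\bar u)=(u-v)^2+\chi(1-\chi)\bar u^2\ge(u-v)^2 .
\end{equation}
As $\chi=1$ on the support of $\bar\rho$, the terms with the factor $-b/t$ add up
to
\[
\chi\bigl(\rho^\gamma+(\gamma-1)(\rho V+\bar\rho^\gamma)\bigr)
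=\chi\bigl(P+(\gamma-1)\rho V_+\bigr)\ge0 .
\]
Using $t^{-\nu}\ge\frac13$, we are left with
\begin{equation}\label{dL}
L'\le-\frac13\int\rho(u-v)^2-\delta\int\rho(u-v)Dv-\int\rho^\gamma\bar u\chi_x .
\end{equation}

\medskip\noindent{\bf Step 3. The two error terms.}
The function $Dv=\chi D\bar u+\ell^{-1}\zeta'\bar u\,DV$ vanishes for
$V\ge3\ell$, so $|Dv|\le C\ell^{-1}(1+|u-v|)$. Moreover
$\delta/\ell\le r^{(\gamma+3)/2}$. For small $r_0$, Young's inequality therefore
gives
\[
\delta\int\rho|u-v|\,|Dv|\le\frac13\int\rho(u-v)^2+C(\delta/\ell)^2,
\qquad (\delta/\ell)^2\le r^\gamma .
\]

The last integrand in \eqref{dL} vanishes outside the layer
$S=\{x:\ell<V<3\ell\}$. Since $|V_x|\ge c$ where $V\ge0$, we have $|S|\le C\ell$.
Suppose that $M_\ell(t)\le r\ell$. Then $Y=F$ on the left half of $S$ and $Y=M-F$
on the right half. Hence $\bar uY_x=-|\bar u|\rho$ on $S$, and
\begin{equation}\label{layer}
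-\rho^\gamma\bar u\chi_x
=\frac{|\zeta'|\,|\bar u|}\ell\,\rho^\gamma
\Bigl(t^{-\nu}|\bar u|-\frac\rho r\Bigr)\le\frac{Cr^\gamma}\ell ,
\end{equation}
because the bracket is negative unless $\rho\le Cr$. Integrating over $S$, we
conclude that
\begin{equation}\label{growth}
L'\le Cr^\gamma\quad\text{on every time interval on which }M_\ell\le r\ell .
\end{equation}

\medskip\noindent{\bf Step 4. A continuity argument.}
Choose a Lebesgue point $s\in(1,2)$ of $L$ at which \eqref{good} holds. Then
\[
M_\ell(s)\le\|w(s)\|_{L^1}\le r^{(\gamma+1)/2}=r\ell/A<r\ell .
\]
By \eqref{HN} we have $H(s)\le2\gamma r^\gamma$, and so $L(s)\le CAr^\gamma$ by
\eqref{sandwich}. Let $t_1$ be the first time after $s$ at which $M_\ell=r\ell$,
or $t_1=3$ if there is no such time. By \eqref{sandwich} and \eqref{growth},
there is $C_1\ge1$ such that
\[
\frac H{\gamma-1}+\ell M_\ell\le C_1Ar^\gamma=\frac{C_1}A\,r\ell^2
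\qquad\text{a.e.\ in }(s,t_1).
\]
Take $A=2C_1$. By continuity, $M_\ell\le r\ell/2$ on $[s,t_1]$. Hence $t_1=3$,
and the last display is the required bound for $H$.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{main}]
For large $\lambda$ and $1\le t\le3$, set
\[
\rho^\lambda(x,t)=\lambda^b\rho(\lambda^bx,\lambda t),\qquad
u^\lambda(x,t)=\lambda^{1-b}u(\lambda^bx,\lambda t).
\]
This scaling leaves $\bar\rho$ and $M$ unchanged. It preserves \eqref{sys} and
\eqref{weak}, with $\delta$ replaced by
\[
\delta_\lambda=\lambda^{\nu-1}/\kappa\le C\lambda^{-\theta}.
\]
We mark the quantities formed from $(\rho^\lambda,u^\lambda)$ with a superscript
$\lambda$. Then $N^\lambda(t)=\lambda^{\gamma b}N(\lambda t)$ and
$K^\lambda(t)=\lambda^{2-2b}K(\lambda t)$. Since $\gamma b-1=\nu-b$,
Lemma~\ref{average} gives
\[
\int_1^2\bigl(N^\lambda+\delta_\lambda K^\lambda\bigr)\,dt
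=\lambda^{-b}\int_\lambda^{2\lambda}
\bigl(\lambda^\nu N+\kappa^{-1}\lambda^{\nu-b}K\bigr)\,dt
\le C\lambda^{-\theta}\log\lambda .
\]
So $N^\lambda+\delta_\lambda K^\lambda\le C\lambda^{-\theta}\log\lambda$ on a
subset of $(1,2)$ of positive measure.

We may assume $\varepsilon<\theta$. Define $r$ by
$r^{\gamma+1}=\lambda^{-\theta+\varepsilon}$, and choose $p>2$ with
$2\theta/p>\theta-\varepsilon$. On the subset just found, \eqref{CK} gives
\[
\|w^\lambda\|_{L^1}^2\le C(\lambda^{-\theta}\log\lambda)^{2/p}=o(r^{\gamma+1}).
\]
Thus Theorem~\ref{stab} applies for all large $\lambda$, and
$H^\lambda\le Cr^\gamma\le C\lambda^{-2k+\varepsilon}$ a.e.\ in $(2,3)$. By
Lemma~\ref{static}, for a.e.\ $t\in(2,3)$,
\[
\|w^\lambda(t)\|_{L^1}^2\le C\lambda^{-2k+\varepsilon},\qquad\text{and}\qquad
\|w^\lambda(t)\|_{L^\gamma}^\gamma\le C\lambda^{-2k+\varepsilon}
\quad\text{if }\gamma\ge2 .
\]
These bounds persist at $t=2$, by weak-$*$ continuity in time and lower
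semicontinuity of the norms. Finally,
\[
\|w(2\lambda)\|_{L^1}=\|w^\lambda(2)\|_{L^1},\qquad
\|w(2\lambda)\|_{L^\gamma}^\gamma
=\lambda^{-(\gamma-1)b}\|w^\lambda(2)\|_{L^\gamma}^\gamma .
\]
This proves \eqref{L1} and \eqref{Lg} for large times. For bounded times they
follow from $\|w\|_{L^1}\le2M$ and $|w|\le C$.
\end{proof}

\begin{remark}\label{better}
The term dropped in \eqref{square} yields more than was needed:
\emph{Theorem~\ref{main} holds with the larger exponent
$k=\frac{2\gamma-1}{4\gamma}\theta$, and with $\mu=(\gamma-1)b+2k$ as before.}

To see this, replace $r^{\gamma+1}$ by a small $\sigma^2$ in the hypotheses of
Theorem~\ref{stab}. Fix $0<a<1-1/\gamma$ and an integer $n\ge2$ with
$n(\gamma-1-\gamma a)>2$. Run the same proof with
\[
\ell=\sigma^a,\qquad r=A\sigma^{1-a},\qquad
\zeta(2+z)=\frac{(1-z)^n}{z^n+(1-z)^n}\quad(0\le z\le1),
\]
so that $|\zeta'|\le C(\zeta(1-\zeta))^{1-1/n}$. Since $|\bar u|\ge c$ on $S$,
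Young's inequality bounds the left side of \eqref{layer} by
\[
C\rho|\zeta'|\,r^{\gamma-1}/\ell
\le t^{-\nu}\rho\chi(1-\chi)\bar u^2+C\rho\,(r^{\gamma-1}/\ell)^n .
\]
The first term is cancelled by the one dropped in \eqref{square}. For $\sigma$
small, depending on $A$, both $(r^{\gamma-1}/\ell)^n$ and $(\delta/\ell)^2$ are
at most $\sigma^2$. So $L'\le C\sigma^2$ as long as $M_\ell\le r\ell=A\sigma$. At
time $s$, inequality \eqref{HN} with $\sigma^{1/\gamma}$ in place of $r$ gives
$H\le2\gamma\sigma^{2-1/\gamma}\le2\gamma\sigma\ell$. Step~4 now gives
$L\le C_1\sigma\ell$, and again closes with $A=2C_1$. Hence $H\le C\sigma^{1+a}$
a.e.\ in $(2,3)$. The claim follows as in the proof above, with
$\sigma^2=\lambda^{-\theta+\varepsilon}$ and $a$ close to $1-1/\gamma$.
\end{remark}

\end{document}
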